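\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}[1]{\mathbb{P}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\title[]{H\'enon--Sibony maps with bimeromorphic Kato manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ and $G$ be H\'enon--Sibony maps of $\C^k$, $k\geq2$. Kato's construction compactifies the space of escaping orbits of each of them. We show that the two compactifications are bimeromorphic if and only if $F$ and $G$ are polynomially conjugate, and that the open orbit spaces already determine the conjugacy classes. The case of compact surfaces is a theorem of Bacher.

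More generally, if the indeterminacy sets of $F$ and $G$ have the same dimension, every non-constant holomorphic map between the orbit spaces is induced by a polynomial automorphism conjugating $F$ to an iterate of $G$. The only exception occurs in dimension~$2$, when the Jacobian equals the degree. One must then allow composition with a flow.
\end{abstract}

\maketitle

\section{Introduction}

The escaping orbits of a H\'enon map form an open subset of a compact non-K\"ahler surface, and Bacher~\cite{Bac} proved that this surface remembers the map. We show here that the same holds in every dimension and without the compactification. We also determine the holomorphic maps between such orbit spaces.

By Friedland and Milnor~\cite{FM}, every polynomial automorphism of $\C^2$ with positive entropy is conjugate to a generalized H\'enon map. Sibony~\cite{Sib} singled out the corresponding class in the group $\Aut(\C^k)$ of polynomial automorphisms of $\C^k$. A non-affine $F\in\Aut(\C^k)$ is a \emph{H\'enon--Sibony map} if the indeterminacy sets $I_F^+$ and $I_F^-$ of $F$ and $F^{-1}$ in $\proj{k}$ are disjoint. The set $I_F^-$ is then attracting. Its basin meets $\C^k$ in the escaping set $\Omega_F^+$, and the orbit space
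\[X_F=\Omega_F^+/\langle F\rangle\]
is a non-compact complex manifold. For generalized H\'enon maps, $I_F^-$ is a point. The same is true for the $(k-1)$-th iterates of the shift-like maps $x\mapsto(P(x_1)-ax_k,x_1,\dots,x_{k-1})$ of Bedford and Pambuccian~\cite{BP}, where $\deg P\geq2$ and $a\neq0$.

Dloussky--Oeljeklaus~\cite{DO} and Favre~\cite{Fav} observed that, for $k=2$, Kato's gluing procedure~\cite{Kato} compactifies $X_F$ into a surface $S_F$ with a global spherical shell. Renaud~\cite{Ren} extended this to automorphisms of $\C^k$ with an attracting point at infinity. The resulting manifolds belong to the class now called Kato manifolds~\cite{IOP}. The gluing makes sense whatever the dimension of $I_F^-$. It gives a compact manifold $S_F$, in which $X_F$ is the complement of a divisor (see Section~\ref{secKato}). It involves the choice of a resolution, so the natural invariant is the bimeromorphic class of $S_F$.

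Favre asked in~\cite{Xen} which H\'enon maps share a Kato surface. Bacher~\cite[Theorem~1.1]{Bac} answered that $S_F\simeq S_G$ exactly when $F$ and $G$ are conjugate in $\Aut(\C^2)$. Several related results are known in dimension~$2$. Bonnot--Radu--Tanase~\cite{BRT} and Pal~\cite{Pal} compared maps with biholomorphic escaping sets, and Bera--Verma~\cite{BV} and Mahima--Pal~\cite{MP} studied the automorphisms of $\Omega_F^+$. All these works rest on normal forms at infinity, due to Hubbard--Oberste-Vorth~\cite{HOV} and Favre~\cite{Fav}. Cantat and Dujardin~\cite{CD} proved that proper holomorphic semiconjugacies defined on all of $\C^2$ are polynomial automorphisms. In any dimension, Vigny~\cite{Vig} showed that two H\'enon--Sibony maps with the same escaping set share an iterate. Our first result is the following.

\begin{thm}\label{thmTorelli}
Let $F$ and $G$ be H\'enon--Sibony maps of $\C^k$, $k\geq2$. The following are equivalent.
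\begin{enumerate}
\item $F$ and $G$ are conjugate in $\Aut(\C^k)$.
\item $S_F$ and $S_G$ are bimeromorphic.
\item $X_F$ and $X_G$ are biholomorphic.
\end{enumerate}
\end{thm}

It follows from a description of holomorphic maps $X_F\to X_G$ which assumes nothing on their rank, their properness or their growth. When $k=2$, the Green function $g_G^+$ defines a holomorphic vector field on $\Omega_G^+$,
\[\xi_G=2\,\frac{\partial g_G^+}{\partial y_1}\frac{\partial}{\partial y_2}-2\,\frac{\partial g_G^+}{\partial y_2}\frac{\partial}{\partial y_1}.\]
It is known that this vector field descends to the Kato surface when $\Jac G=\deg G$, see~\cite{DO,Fav} and also~\cite{MP}. Its flow is not polynomial, and it turns out to be the only source of non-polynomial maps.

\begin{thm}\label{thmMaps}
Let $F$ and $G$ be H\'enon--Sibony maps of $\C^k$ with $\dim I_G^-\leq\dim I_F^-$, and let $\Phi\colon X_F\to X_G$ be a non-constant holomorphic map. Then there are $n\geq1$ and $\psi\in\Aut(\C^k)$ with $\psi\circ F\circ\psi^{-1}=G^n$, such that:
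\begin{enumerate}
\item if $k\geq3$ or $\Jac F\neq\deg F$, then $\Phi$ is induced by $\psi$;
\item if $k=2$ and $\Jac F=\deg F$, then $\Phi$ is induced by $\exp(\tau\xi_G)\circ\psi$, for some $\tau\in\C$.
\end{enumerate}
In particular, $\Phi$ is an unramified cyclic covering of degree $n$.
\end{thm}

The inequality on dimensions is automatic when $I_G^-$ is a point, hence when $k=2$. We do not know whether it is needed otherwise. By Proposition~\ref{propMero}, the theorem also describes the dominant meromorphic maps $S_F\dashrightarrow S_G$. It further extends~\cite[Theorem~4.1]{Bac} to all dimensions, as follows. A \emph{conjugacy near infinity} is a biholomorphism of germs $(\proj{k},I_F^-)\to(\proj{k},I_G^-)$ conjugating $F$ to $G$.

\begin{cor}\label{corGerm}
Two H\'enon--Sibony maps of $\C^k$ which are conjugate near infinity are conjugate by an affine map. If $k\geq3$, every conjugacy near infinity is itself affine.
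\end{cor}

Here is an outline of the proof, which uses no normal form and no decomposition of $F$. The map $\Phi$ lifts to a semiconjugacy $\phi\colon\Omega_F^+\to\Omega_G^+$. If $\dim I_F^-\geq1$, then $\phi$ is entire by Hartogs' theorem, and we compare Green functions and currents in the spirit of~\cite{CD}. The main case is that of Kato manifolds, where $I_F^-$ is a point. There, the flow of $\xi_G$ shows that $\phi$ need not extend to $\C^k$.

In that case, a maximum principle of Hartogs type first shows that $\phi$ has polynomial growth near $I_F^-$. Laurent expansion along the lines through $I_F^-$ then splits $\phi$ into a polynomial map $\psi$ and a remainder, which is a Cauchy integral around the non-escaping set. This splitting gives a maximum principle across the non-escaping set, from which we deduce that $\phi$ is proper. Next, since $F$ has constant Jacobian, the non-escaping set has neighbourhoods of very small volume. This forces the remainder to be $O(|\phi|^{1-k})$. Finally, each application of the functional equation improves this exponent by at least $k-2$, which explains the special role of surfaces.

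Section~\ref{secFunctions} deals with functions on the escaping set, and Section~\ref{secKato} with the manifolds $X_F$ and $S_F$. The case $\dim I_F^-\geq1$ is settled in Section~\ref{secPositive}. We construct the polynomial part in Section~\ref{secPoly} and prove properness in Section~\ref{secProper}. In Section~\ref{secRemainder}, we estimate the remainder and finish the proofs.

\subsection*{Notations}
We write $H_\infty=\proj{k}\setminus\C^k$, and psh stands for plurisubharmonic. The closed disc of centre $s$ and radius $r$ is $D(s,r)$, and $2D(s,r)=D(s,2r)$. The letter $C$ denotes positive constants, which may change from line to line.

\section{Functions on the escaping set}\label{secFunctions}

This section bounds the growth of functions on $\Omega^+$ which transform simply under the dynamics. Fix a H\'enon--Sibony map $F$. Let $d_\pm=\deg F^{\pm1}$, let $K^\pm$ be the set of points with bounded forward orbit under $F^{\pm1}$, and let $\Omega^\pm=\C^k\setminus K^\pm$. We use the following facts from~\cite[Chapter~2]{Sib} and~\cite[Section~8]{DS}.
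\begin{itemize}
\item The sets $I^-$ and $I^+$ are irreducible, of dimensions $p-1$ and $q-1$, where $p+q=k$ and $d_+^p=d_-^q$. One has $F^{\pm1}(H_\infty\setminus I^\pm)=I^\mp$. For $n\geq1$, the map $F^n$ is a H\'enon--Sibony map with the same sets $I^\pm$, and $\deg F^{\pm n}=d_\pm^n$.
\item One has $\ov{K^\pm}=K^\pm\cup I^\pm$. The set $I^\mp$ is attracting for $F^{\pm1}$, with basin $\proj{k}\setminus\ov{K^\pm}$.
\item The Green functions $g^\pm=\lim d_\pm^{-n}\log^+|F^{\pm n}|$ are continuous and psh. They vanish exactly on $K^\pm$ and satisfy $g^\pm\circ F^{\pm1}=d_\pm g^\pm$. The difference $g^\pm-\log^+|x|$ is bounded above, and it is bounded outside any neighbourhood of $I^\pm$.
\item The current $(dd^cg^-)^q$ is non-zero and supported on $K^-$.
\end{itemize}
It follows that
\begin{equation}\label{eqMax}
\max(g^+,g^-)=\log^+|x|+O(1),\qquad\text{and}\qquad x\to I^\mp\ \text{ if }\ g^\pm(x)-g^\mp(x)\to+\infty.
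\end{equation}
Generic linear maps $L^+\colon\C^k\to\C^p$ and $L^-\colon\C^k\to\C^q$ satisfy $|L^\pm x|\asymp|x|$ near $I^\mp$. Hence
\begin{equation}\label{eqApprox}
g^\pm=\lim d_\pm^{-n}\log|L^\pm\circ F^{\pm n}|\quad\text{locally uniformly on }\Omega^\pm.
\end{equation}
In particular, $g^+$ is pluriharmonic on $\Omega^+$ if $p=1$. Note also that the function $\omega=(g^+)^p(g^-)^q$ is $F$-invariant.

\begin{lem}\label{lemHartogs}
Let $v$ be psh on $\Omega^+$ and let $\omega(x)>1$. There is a point $y$ with $\omega(y)=1$, $g^\pm(y)\leq3g^\pm(x)$ and $v(y)\geq v(x)$.
\end{lem}

\begin{proof}
Put $a=g^+(x)$ and $b=g^-(x)$. The set $N=\{\omega\geq1,\ g^+\leq3a,\ g^-\leq3b\}$ is compact in $\Omega^+\cap\Omega^-$. For large $n$, put $A^\pm=L^\pm\circ F^{\pm n}$ and choose positive integers $i,j$ with $id_+^na/(jd_-^nb)\to1$ as $n\to\infty$. Let $Z$ be the set of points $y$ such that
\[A^+(y)=sA^+(x),\qquad A^-(y)=tA^-(x),\qquad s^it^j=1,\]
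for some $s,t\in\C$. It is defined by $(p-1)+(q-1)+1=k-1$ polynomial equations, so it has no isolated point. By~\eqref{eqApprox}, the relation $i\log|s|+j\log|t|=0$ gives $g^+/a+g^-/b=2+o(1)$ on $Z\cap N$. Thus, for large $n$, the set $Z$ meets $\partial N$ only where $\omega=1$. The maximum principle on $Z\cap N$ concludes.
\end{proof}

\begin{prop}\label{propGrowth}
Let $v$ be psh on $\Omega^+$.
\begin{enumerate}
\item If $v\circ F=v/d_-$, then $v\leq C(1+g^-)$ on $\{g^+\geq1\}$.
\item If $v\circ F-v$ is constant, then $v\leq C\log(2+g^++g^-)$ on $\{g^+\geq1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Every orbit in $\Omega^+\cap\{\omega\leq1\}$ meets the compact set $\{\omega\leq1,\ 1\leq g^+\leq d_+\}$. In case~(1), this gives $v\leq C$ on $\{\omega\leq1,\ g^+\geq1\}$ and $v\leq Cg^-$ on $\{\omega=1\}$. In case~(2), it gives $v\leq C(1+|\log g^+|)$ on $\Omega^+\cap\{\omega\leq1\}$, and $|\log g^+|\leq C\log(2+g^++g^-)$ if $g^+\geq1$ or $\omega=1$. The points with $\omega>1$ are handled by Lemma~\ref{lemHartogs}.
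\end{proof}

\begin{lem}\label{lemEigen}
A holomorphic function $f$ on $\Omega^+$ with $f\circ F=\lambda f$, $\lambda\in\C^*$, is constant. In particular, $F$ has no invariant algebraic hypersurface in $\C^k$.
\end{lem}

\begin{proof}
By Proposition~\ref{propGrowth}, $|f|\leq(\log|x|)^C$ near $I^-$. So $f$ extends holomorphically to a neighbourhood of $I^-$, and takes a constant value $f_0$ on $I^-$. Since $F$ maps $H_\infty\setminus I^+$ to $I^-$, we get $\lambda^nf(x)-f_0=O(1/|F^{n-1}(x)|)$ for each $x\in\Omega^+$. This decays faster than any exponential, so $f(x)\in\{0,f_0\}$. Finally, $\Omega^+$ is connected because $I^-$ is.
\end{proof}

\begin{lem}\label{lemAlg}
Let $G$ be another H\'enon--Sibony map of $\C^k$. A dominant polynomial map $\psi\colon\C^k\to\C^k$ with $\psi\circ F=G\circ\psi$ is an automorphism.
\end{lem}

\begin{proof}
By the chain rule and Lemma~\ref{lemEigen}, $\Jac\psi$ is a non-zero constant. The elementary symmetric functions of the coordinates on the fibres of $\psi$ are rational functions on the target. The union of their poles is the set of points near which the fibres are unbounded. It is $G$-invariant, hence empty. So $\psi$ is a finite unramified covering of $\C^k$.
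\end{proof}

\section{Kato manifolds}\label{secKato}

We now construct $S_F$, and reduce the study of maps between the manifolds $X_F$ or $S_F$ to that of semiconjugacies. As $g^+\circ F=d_+g^+$, the projection $\Omega_F^+\to X_F$ is a covering with group $\Z$.

\begin{lem}\label{lemLift}
Every homomorphism $\pi_1(X_F)\to\Z$ vanishes on $\pi_1(\Omega_F^+)$. Consequently, every non-constant holomorphic map $X_F\to X_G$ lifts to a map $\phi\colon\Omega_F^+\to\Omega_G^+$ with $\phi\circ F=G^n\circ\phi$, for some $n\neq0$.
\end{lem}

\begin{proof}
The restriction $\chi$ of the homomorphism to $\pi_1(\Omega^+)$ is $F$-invariant. So it is enough to consider loops in a truncated cone $V=\{|x|>R,\ [x]\in U\}\subset\Omega^+$, where $U$ is a small neighbourhood of $I^-$ in $H_\infty$. If $p=1$, take for $U$ a ball. Then $\pi_1(V)$ is generated by a small loop $\gamma$ around $H_\infty$, and $\chi(\gamma)=\chi(F\circ\gamma)=d_+\chi(\gamma)$. If $p\geq2$, the cone over $I^+$ has codimension at least~$2$. A loop in $V$ therefore bounds a disc which avoids this cone, and large dilates of this disc lie in $\Omega^+$. In both cases $\chi=0$. The lift exists by covering theory, and $n\neq0$ by Lemma~\ref{lemEigen}.
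\end{proof}

Let $B$ be an open neighbourhood of $I^-$, relatively compact in its basin, with $F(\ov B)\subset B$. Let $\Gamma$ be a resolution of the graph of $F$ in $\proj{k}\times\proj{k}$ which does not modify the smooth locus. The inverse of the first projection gives an open embedding $\sigma\colon\proj{k}\setminus I^+\to\Gamma$. The second projection $\Pi\colon\Gamma\to\proj{k}$ is an isomorphism over $\proj{k}\setminus I^-$, and $F=\Pi\circ\sigma$. Define
\[S_F=\left(\Pi^{-1}(\ov B)\setminus\sigma(B)\right)\big/\sim,\]
where $\Pi^{-1}(\partial B)$ is glued to $\sigma(\partial B)$ by $\sigma\circ\Pi$, which is biholomorphic near these sets. This is a compact complex manifold. The part lying over $\C^k$ is $X_F$, since $(\ov B\setminus F(B))\cap\C^k$ is a fundamental domain in $\Omega^+$. Its complement is a divisor, which we call the boundary. When $p=1$, one can take for $B$ a ball, and $S_F$ is a Kato manifold.

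Gluing a chain of copies indexed by $\Z$, we obtain a cyclic covering $\wt S_F\supset\Omega^+$ of $S_F$. It has the following properties.
\begin{enumerate}
\item[(a)] The coordinates of $\C^k$ extend meromorphically to $\wt S_F$, and $|x|\to\infty$ at every point of $\wt S_F\setminus\Omega^+$. Indeed, they are given on the $j$-th copy by $F^j\circ\Pi$.
\item[(b)] Meromorphic functions on $\wt S_F$ define meromorphic functions on $B$. Indeed, $B\setminus I^-$ embeds in $\wt S_F$ because $F(\ov B)\cap H_\infty\subset I^-$, and Levi's extension theorem applies.
\item[(c)] A subset of $\Omega^+$ is relatively compact in $\wt S_F$ if and only if the ratio $g^+/(1+g^-)$ is bounded away from $0$ and $\infty$ on it. Indeed, $F$ multiplies this ratio by at least $d_+$. The ratio is bounded below on $\ov B\cap\C^k$, and it is bounded above outside $F(B)$ by~\eqref{eqMax}.
\end{enumerate}

\begin{lem}\label{lemConj}
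If $F$ and $G$ are conjugate in $\Aut(\C^k)$, then $S_F$ and $S_G$ are bimeromorphic, whatever the choices made above.
\end{lem}

\begin{proof}
Let $\psi$ be the conjugacy. The degrees of the iterates of $F$ and $G$ are comparable, so these maps have the same degrees $d_\pm$, and $g_G^\pm\circ\psi\asymp g_F^\pm$. In the charts of $\wt S_F$ and $\wt S_G$, the map $\psi$ is given by birational maps, so the closure of its graph is analytic. By~(c), this closure is proper over both factors.
\end{proof}

\begin{prop}\label{propMero}
A meromorphic map $S_F\dashrightarrow S_G$ whose image is not contained in the boundary restricts to a holomorphic map $X_F\to X_G$.
\end{prop}

\begin{proof}
The map $\pi_1(X_F)\to\pi_1(S_F)$ is onto, and smooth modifications do not change the fundamental group. By Lemma~\ref{lemLift}, there is a meromorphic lift $\wt S_F\dashrightarrow\wt S_G$. By~(a) and~(b), it gives a meromorphic map $\phi\colon\Omega_F^+\dashrightarrow\C^k$ with $\phi\circ F=G^n\circ\phi$, which extends meromorphically to $B$. We claim that its polar set $Y\subset\Omega_F^+$, which is $F$-invariant, is empty.

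Suppose that $p\geq2$. By Barth's theorem~\cite{Bar}, a meromorphic function on a connected neighbourhood of a positive-dimensional subvariety of $\proj{k}$ is rational. So $\phi$ is rational, and Lemma~\ref{lemEigen} proves the claim.

Suppose that $p=1$ and $Y\neq\emptyset$. Then $\ov Y$ is analytic near $I^-$ and contains this point. Let $f$ and $t$ be reduced local equations of $\ov Y$ and $H_\infty$. Since $F$ is an automorphism off $H_\infty$, the function $f\circ F$ is the product of $t^mf$ and a unit, for some $m\geq1$. The bounded function $g^++\log|t|$ extends pluriharmonically across $H_\infty$. So, for $v_0=\log|f|+\frac{m}{d_+-1}g^+$, the difference $h=v_0\circ F-v_0$ is pluriharmonic near $I^-$. The psh function
\[v=v_0+\sum_{j\geq0}\left(h\circ F^j-h(I^-)\right)\]
satisfies $v\circ F=v+h(I^-)$, and this relation extends it to $\Omega^+$. Along generic rays close to $I^-$, it grows like $\frac{m}{d_+-1}\log|x|$. This contradicts Proposition~\ref{propGrowth}.

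Thus $\phi\colon\Omega_F^+\to\C^k$ is holomorphic. By~(a), the graph of the lift over $\Omega_F^+$ avoids $\wt S_G\setminus\Omega_G^+$. Hence $\phi(\Omega_F^+)\subset\Omega_G^+$.
\end{proof}

\section{Attracting sets of positive dimension}\label{secPositive}

By Lemma~\ref{lemLift}, the next statement gives Theorem~\ref{thmMaps} when $\dim I_F^-\geq1$. We write $p$ and $p'$ for $1+\dim I_F^-$ and $1+\dim I_G^-$.

\begin{prop}\label{propPositive}
Suppose that $p\geq\max(2,p')$. Let $\phi\colon\Omega_F^+\to\Omega_G^+$ be holomorphic, with $\phi\circ F=G^n\circ\phi$ and $n\neq0$. Then $n\geq1$ and $\phi\in\Aut(\C^k)$.
\end{prop}

We need a standard fact. Let $T\neq0$ be a positive closed current of bidimension $(j,j)$ on $\C^k$, and let $v$ be a continuous psh function whose sublevel sets in $\supp T$ are compact. Then
\begin{equation}\label{eqNonzero}
(dd^cv)^j\wedge T\neq0.
\end{equation}
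Indeed, choose $r$ such that $T$ charges $\{v<r\}$, and put $w=\max(v,r+\eps|x|^2)$ with $\eps>0$ small. By Stokes' theorem, $(dd^cv)^j\wedge T$ and $(dd^cw)^j\wedge T$ have the same mass on $\{v<r+2\}$, and the second measure charges $\{v<r\}$.

\begin{proof}[Proof of Proposition~\ref{propPositive}]
In suitable linear coordinates $(x',x'')\in\C^p\times\C^q$, we have $K_F^+\subset\{|x'|\leq C(1+|x''|)\}$. By Hartogs' theorem, $\phi$ extends to $\C^k$. If $n<0$, it maps the non-empty set $K_F^-\cap\Omega_F^+$ into $K_G^+$, which is absurd. So $n\geq1$, and we replace $G$ by $G^n$.

Put $v=g_G^+\circ\phi$ and $T=(dd^cg_F^-)^q$. The function $v$ is positive on the compact set $K_F^-\cap\{1\leq g_F^+\leq\deg F\}$. By equivariance, it tends to infinity on $K_F^-$. So $\nu=(dd^cv)^p\wedge T\neq0$ by~\eqref{eqNonzero}. By~\eqref{eqApprox} for $G$, we have $(dd^cv)^{p'}=0$ on $\Omega_F^+$. Hence $(dd^cv)^{p'}\wedge T$ is a non-zero positive closed current with compact support. It must be a measure, so $p'=p$ and $\nu$ is finite. Since $F^*\nu=(\deg G/\deg F)^p\nu$, the maps $F$ and $G$ have the same degree $d_+$, and so the same degree $d_-$.

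Apply Proposition~\ref{propGrowth} to $F$ and $g_G^-\circ\phi$, and to $F^{-1}$ and $g_G^+\circ\phi$. With~\eqref{eqMax}, it shows that $\phi$ has polynomial growth on $\{g_F^+\geq1,\ g_F^-\geq1\}$. Every $x\in\C^k$ is the centre of an affine disc of radius $O(1+|x|)$ with boundary in this set. So $\phi$ is polynomial.

Let $Z$ be the Zariski closure of its image, which is $G$-invariant. The current $(dd^cv)^p$ is non-zero and does not charge proper analytic subsets. Therefore $S=(dd^cg_G^+)^p\wedge[Z]\neq0$, and $\dim Z=p+q'$ with $q'\geq0$. As $\supp S\subset K_G^+$, the measure $(dd^cg_G^-)^{q'}\wedge S$ is non-zero by~\eqref{eqNonzero}. It is finite because the Green functions have logarithmic growth, and $G^*$ multiplies it by $d_+^p/d_-^{q'}$. Thus $q'=q$, the map $\phi$ is dominant, and Lemma~\ref{lemAlg} applies.
\end{proof}

\section{The polynomial part of a semiconjugacy}\label{secPoly}

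From here until the end of the proof of Theorem~\ref{thmMaps}, the sets $I_F^-$ and $I_G^-$ are points. We choose linear coordinates in which both are the point at infinity $I^-$ of the first axis. We fix a holomorphic map $\phi\colon\Omega_F^+\to\Omega_G^+$ with $\phi\circ F=G^n\circ\phi$, $n\neq0$, and we write
\[g^\pm=g_F^\pm,\qquad\delta=\deg F^{-1},\qquad d=\deg F=\delta^{k-1},\qquad\Lambda=d\delta=\delta^k.\]

\begin{lem}\label{lemGreen}
We have $n\geq1$ and $\deg G^n=d$. Moreover, $g_G^+\circ\phi=cg^+$ for some $c>0$, and $g_G^-\circ\phi\leq C(1+g^-)$ on $\{g^+\geq1\}$.
\end{lem}

\begin{proof}
The function $g_G^+\circ\phi$ is positive and pluriharmonic. By B\^ocher's theorem on punctured discs transverse to $H_\infty$, it equals $cg^++h$, where $c\geq0$ and $h$ is pluriharmonic in a full neighbourhood of $I^-$. For $x\in\Omega_F^+$ and large $j$, we get
\[(\deg G)^{nj}g_G^+(\phi(x))=cd^jg^+(x)+h(F^j(x)).\]
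If $c=0$, then $h(I^-)>0$ by the minimum principle, which contradicts $n\neq0$. So $c>0$, and letting $j\to\infty$ gives $(\deg G)^n=d$ and $g_G^+\circ\phi=cg^+$. Then $\deg G^{-n}=\delta$, and the last assertion follows from Proposition~\ref{propGrowth}.
\end{proof}

We replace $G$ by $G^n$ and put $u=g_G^-\circ\phi$. Replacing $\phi$ by $\phi\circ F^j$ with $j$ large does not change the induced map on $X_F$. So we may assume that
\begin{equation}\label{eqNormal}
c\geq1,\qquad u\leq\tfrac14g^-+O(1)\quad\text{on }\{g^+\geq1\}.
\end{equation}
By~\eqref{eqMax}, $\phi(x)\to I^-$ as $x\to I^-$. Also, for $j\in\Z$, the map $\phi_j=\phi\circ F^j=G^j\circ\phi$ satisfies
\begin{equation}\label{eqPhij}
\delta^j\log^+|\phi_j|=\max(c\Lambda^jg^+,u)+O(1).
\end{equation}

Write $x=(s,x')\in\C\times\C^{k-1}$. We work on the \emph{vertical lines} $\C\times\{x'\}$, with coordinate $s$, and we put $\ell=\log(2+|x'|)$. The terms $O(1)$ do not depend on the line or on the point. They may depend on parameters fixed beforehand, such as $j$ above. We have
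\begin{equation}\label{eqLine}
\max(g^+,g^-)=\max(g^+,\ell)+O(1)=\max(\log|s|,g^-)+O(1),
\end{equation}
since the three maxima equal $\log^+|x|+O(1)$. In particular, $u\leq\frac14\max(g^+,\ell)+O(1)$ on $\{g^+\geq1\}$.

For $m\geq1$, let $P_m$ be the first coordinate of $F^m$. It has degree $d^m$ on every vertical line. At the point $F^m(x)$, formula~\eqref{eqLine} gives
\[\max(g^+,\Lambda^{-m}g^-)=\max(d^{-m}\log|P_m|,\Lambda^{-m}g^-)+O(1).\]
Take the maximum of both sides with $\Lambda^{-m}\ell$, and use $g^-\leq\max(g^+,\ell)+O(1)$. We obtain
\begin{equation}\label{eqPm}
\max(g^+,\Lambda^{-m}\ell)=\max(d^{-m}\log|P_m|,\Lambda^{-m}\ell)+O(1).
\end{equation}
This lets us cover sublevel sets of $g^+$ by a bounded number of discs, as in the Boutroux--Cartan lemma.

\begin{lem}\label{lemDiscs}
For every $a\in(0,1)$, there is a constant $C_a$ with the following property. In each vertical line, $\{g^+\leq a\ell\}$ is covered by the interiors of at most $C_a$ closed discs $D_i$ which meet it, such that the discs $2D_i$ are disjoint and $g^+\leq a\ell+C_a$ on each $2D_i$.
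\end{lem}

\begin{proof}
Take $m$ with $\Lambda^{-m}\leq a$, and put $P=P_m$ and $N=d^m$. By~\eqref{eqPm}, $\{g^+\leq a\ell\}$ is contained in $\{|P|<T\}$, where $\log T=Na\ell+O(1)$. For each root $z$ of $P$, let $r_z$ be the radius such that the maximum of $|P|$ on $D(z,r_z)$ is $T$. Suppose that $|P(s)|<T$, and let $z$ be the root closest to $s$. On $D(z,|s-z|)$, each linear factor of $P$ has modulus at most three times its modulus at $s$, so $|P|<3^NT$. By Schwarz's lemma, $|s-z|<3^Nr_z$.

Start with the discs $D(z,3^Nr_z)$. Whenever two of them have intersecting doubles, discard the smaller one and multiply the radius of the larger one by $5$. This stops after fewer than $N$ steps. By Bernstein's inequality, $|P|\leq CT$ on the doubles of the final discs, and~\eqref{eqPm} bounds $g^+$ there. Finally, discard the discs which miss $\{g^+\leq a\ell\}$.
\end{proof}

We call the $D_i$ the \emph{discs of level $a$}. On $2D_i$ minus the interior of $D_i$, we have $a\ell<g^+\leq a\ell+C_a$. We will use that the Cauchy integral of a function $f$ along $\partial D_i$ is bounded by $\max_{\partial D_i}|f|$ outside the interior of $2D_i$.

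\begin{lem}\label{lemPolyPart}
There is a polynomial map $\psi\colon\C^k\to\C^k$ such that $E=\phi-\psi$ tends to $0$ at $I^-$.
\end{lem}

\begin{proof}
Expand $\phi(s,x')$ in a Laurent series at $s=\infty$, and let $\psi$ be the part with non-negative exponents. It is entire, and it is given by a Cauchy integral on a circle of radius $C(1+|x|)$. So it is polynomial, by~\eqref{eqNormal} and~\eqref{eqPhij}. For bounded $\ell$, we have $E=O(1/|s|)$ uniformly.

For large $\ell$, consider the discs $D_i$ of level $a=1/(4c)$. Outside them, $E$ is, up to sign, the sum of the Cauchy integrals of $\phi$ along the circles $\partial D_i$. On these circles, $\log|\phi|\leq\ell/4+O(1)$. So the subharmonic function $\log|E|+g^+$ is at most $\ell/2+O(1)$ on the circles $\partial(2D_i)$. It is bounded above at infinity on the line, so the same bound holds outside the $2D_i$. Near $I^-$, this gives $E=O(|x|^{-1/2})$.
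\end{proof}

Put $\psi_j=\psi\circ F^j$ and $E_j=E\circ F^j$, for $j\geq1$. Then $E_j$ tends to $0$ at infinity on each vertical line. Moreover,
\begin{equation}\label{eqEj}
|E_j|\leq1\quad\text{on }\{g^+\geq2\Lambda^{-j}\ell\},\quad\text{for large }\ell.
\end{equation}
Indeed, by~\eqref{eqLine}, $g^-\circ F^j\leq\frac12g^+\circ F^j+O(1)$ on this set, so $F^j$ maps it close to $I^-$.

The function $u$ is not defined on $K^+$. The next result says that it nevertheless satisfies the estimate of an entire subharmonic function of logarithmic growth.

\begin{prop}\label{propMax}
Let $a\in(0,1/4)$. If $\ell$ is large, then for every disc $D_0=D(s_0,r)$ of a vertical line with $D_0\subset\{g^+\geq a\ell\}$, and every point $s$ of this line with $g^+(s)\geq a\ell$,
\[u(s)\leq\max_{D_0}\,(u+2g^+)+2\log^+\frac{|s-s_0|}{r}.\]
\end{prop}

Put $v=\max(u,a\ell)$ and $a_j=a\Lambda^{-j}/c$. We first show that $v$ cannot peak at one level.

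\begin{lem}\label{lemNoPeak}
There is $\theta>0$ such that the following holds for each $j\geq1$ and all large $\ell$. Suppose that $g^+(s)=a_{j+1}\ell$, and let $\Delta$ be the disc of level $2\Lambda^{-j}$ containing $s$. Then some $s'\in\Delta$ satisfies one of the conditions
\begin{enumerate}
\item[(i)] $g^+(s')\geq a_j\ell$ and $v(s')\geq v(s)-O(1)$;
\item[(ii)] $g^+(s')\geq a_{j+2}\ell$ and $v(s')\geq v(s)+\theta\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $\ell$, the double of a disc of level $a_j$ or $a_{j+2}$ either lies in the interior of $\Delta$ or is disjoint from $2\Delta$. On such a double, off $K^+$, formula~\eqref{eqPhij} gives
\begin{equation}\label{eqv}
v=\max(\delta^j\log|\phi_j|,a\ell)+O(1).
\end{equation}
Let $D_i$ be the discs of level $a_{j+2}$ inside $\Delta$. Let $M$ be the maximum of $v$ on $\{s\}\cup\bigcup\partial D_i$, so that $a\ell\leq M=O(\ell)$. Apply Cauchy's formula to $E_j$ on $2\Delta\setminus\bigcup D_i$. The outer integral is bounded on $\Delta$ by~\eqref{eqEj}. In the inner integrals, $E_j$ may be replaced by $\phi_j$, because $\psi_j$ is entire. Hence $\delta^j\log|E_j|\leq M+O(1)$ on the circles $\partial(2D_i)$.

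The function $h=(g^+-a_{j+2}\ell)/(2\Lambda^{-j}\ell)$ is harmonic on $\Delta\setminus\bigcup2D_i$. It is $O(1/\ell)$ on the inner circles, and at most $1$ on $\partial\Delta$. By the maximum principle,
\[\delta^j\log|E_j|\leq(1-h)M+O(1)\quad\text{on }\Delta\setminus\textstyle\bigcup2D_i.\]
The number $h_0=h(s)=a(\Lambda-1)/(2c\Lambda^2)$ does not depend on $j$. Let $D'$ be the disc of level $a_j$ containing $s$. Both $s$ and $\partial D'$ lie in the above domain, and $h\geq h_0$ on $\partial D'$. The maximum principle for $\psi_j$ on $D'$ gives
\[|\phi_j(s)|\leq|E_j(s)|+\max_{\partial D'}\left(|\phi_j|+|E_j|\right).\]
By~\eqref{eqv}, either $v(s)\leq\max_{\partial D'}v+O(1)$, which is~(i), or $v(s)\leq(1-h_0)M+O(1)$. In the second case, $M\geq v(s)+h_0a\ell-O(1)$. Then $M$ is attained on some $\partial D_i$, and~(ii) holds with $\theta=h_0a/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMax}]
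Consider $U(s)=v(s)+g^+(s)-2\log^+(|s-s_0|/r)$. This function is subharmonic outside $K^+\cup D_0$ and tends to $-\infty$ at infinity. On $D_0$, it satisfies $0\leq U\leq u+2g^+$. Let $m_j$ be its maximum on $\{g^+\geq a_j\ell\}$, so that $m_j\leq m_{j+1}$. If the conclusion fails, then $m_j>\max_{D_0}U$ for all $j\geq1$.

Choose $j_0$ with $2\Lambda^{-j_0}<a$ and $a_{j_0}\leq\theta/2$, and let $j\geq j_0$. By the maximum principle, $m_{j+1}$ is attained at a point $s$ with $g^+(s)=a_{j+1}\ell$. In particular, $m_{j+1}\leq\ell$ for large $\ell$. Apply Lemma~\ref{lemNoPeak} to $s$. As $s_0\notin2\Delta$, we have $|s'-s_0|\leq3|s-s_0|$. Condition~(i) would give
\[m_j\geq U(s')\geq m_{j+1}+(a_j-a_{j+1})\ell-O(1),\]
which is impossible for large $\ell$. So~(ii) holds, and $m_{j+2}\geq U(s')\geq m_{j+1}+\theta\ell/3$. For large $\ell$, this is true for more than $3/\theta$ consecutive values of $j$. This contradicts $0\leq m_j\leq\ell$.
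\end{proof}

\section{Properness}\label{secProper}

So far, $u$ is only bounded from above. The aim of this section is the opposite inequality.

\begin{prop}\label{propProper}
There are $\mu,\omega_0>0$ such that $u\geq\mu g^-$ wherever $g^+(g^-)^{k-1}\geq\omega_0$. Consequently, $\phi\colon\Omega_F^+\to\Omega_G^+$ is a finite unramified covering with constant Jacobian.
\end{prop}

\begin{proof}
The inequality, together with $g_G^+\circ\phi=cg^+$, shows that $\phi$ is proper. Its fibres are then compact analytic subsets of $\C^k$, hence finite. So its Jacobian is not identically zero, and it is constant by Lemma~\ref{lemEigen}. It remains to prove the inequality.

The ratio $u/g^-$ is $F$-invariant, and $F$ multiplies $g^+/g^-$ by $\Lambda$. If the inequality fails, there is therefore a sequence of points along which
\[g^-\to\infty,\qquad g^-\leq g^+\leq\Lambda g^-,\qquad u/g^-\to0.\]
We will find two incompatible bounds for the flux of $g^+$ through certain circles.

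\emph{Step 1: the circles.} Fix a large integer $j$, put $\eps=\delta^{-j}$, and fix $n$ with $c\Lambda^{j+1-n}<\eps$. Apply $F^{-n}$ to the sequence, and denote the new points by $(s_0,x')$. By~\eqref{eqLine}, after extraction, we have $\ell\to\infty$ and
\[g^+(s_0)=a\ell+o(\ell),\qquad u(s_0)=o(\ell),\qquad\text{where }\Lambda^{-n}\leq a\leq\Lambda^{1-n}.\]
Let $z_i$ be the roots of $P_{n+1}$ on the vertical line, and put $r_0=\min|z_i-s_0|$. After a further extraction, $\ell^{-1}\log(|z_i-s_0|/r_0)$ tends to some $t_i\in[0,\infty]$. Define
\[M(t)=a+d^{-n-1}\sum_i\max(t-t_i,0),\qquad t\geq0.\]
One of the $t_i$ is zero, so $0<M'\leq1$. Below, $t$ is positive and distinct from the $t_i$. By~\eqref{eqPm}, locally uniformly in $t$,
\begin{equation}\label{eqCircle}
g^+=M(t)\ell+o(\ell)\quad\text{on the circle }\gamma_t=\{|s-s_0|=r_0\exp(t\ell)\}.
\end{equation}
Similarly, $g^+=a\ell+o(\ell)$ on $D(s_0,r_0/2)$. By~\eqref{eqPhij}, $\delta^j\log^+|\phi_j|$ is at most $\ell$ on this disc, and at most $\eps\ell$ at its centre. By Schwarz's lemma, $|\phi_j-\phi_j(s_0)|\leq2$ on $D_0=D(s_0,\frac12r_0\exp(-\eps\ell))$. Hence $u+2g^+\leq3\eps\ell+O(1)$ on $D_0$. Proposition~\ref{propMax}, at level $a/2$, gives
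\begin{equation}\label{equCircle}
u\leq5(\eps+t)\ell+O(1)\quad\text{on }\gamma_t.
\end{equation}

\emph{Step 2: a lower bound for $M'$.} Let $i\in\Z$ be minimal with $c\Lambda^iM(t)>5(\eps+t)$. By~\eqref{eqCircle}, \eqref{equCircle} and~\eqref{eqMax}, $\phi_i$ tends to $I^-$ on the circles $\gamma_{t'}$, for $t'$ near $t$. On the annulus which they fill, its first coordinate $f$ does not vanish, and $\log|f|=cd^iM(t')\ell+o(\ell)$. So the winding number of $f$ tends to $cd^iM'(t)$, which is therefore a positive integer. As $d=\Lambda^{1-1/k}$, the minimality of $i$ yields
\begin{equation}\label{eqODE}
M'(t)\geq\kappa\left(\frac{M(t)}{\eps+t}\right)^{1-1/k},
\end{equation}
where $\kappa>0$ depends only on $c$, $\Lambda$ and $k$. Integrating gives $M(t)^{1/k}\geq\kappa\left((\eps+t)^{1/k}-\eps^{1/k}\right)$. We insert this in~\eqref{eqODE} and obtain
\begin{equation}\label{eqLower}
M'(t)\geq\kappa'\quad\text{for }t\geq\eps,
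\end{equation}
with $\kappa'>0$ independent of $\eps$.

\emph{Step 3: an upper bound for $M'$.} Choose $t\in(\eps,2\eps)$ and an integer $m$ such that $\Lambda^{-m-1}<M(t)<\Lambda^{-m}$. Since $M(t)\leq3\eps$, the integer $m$ is large when $\eps$ is small. By~\eqref{eqPm}, \eqref{eqCircle} and the argument principle, the disc $\Delta$ bounded by $\gamma_t$ eventually contains $d^{m+1}M'(t)$ roots of $P_{m+1}$.

Let $\pi(s,x')=x'$ and $\Theta=(P_1,\pi\circ F^{-m})$. Let $\Theta_0$ consist of the homogeneous parts of degrees $d,\delta^m,\dots,\delta^m$ of the components of $\Theta$. Its first component vanishes exactly on the cone over $I^+$. The others have no common zero on this cone except the origin, because $F^{-m}$ maps $I^+$ to itself and $I^-\notin I^+$. So $\Theta_0$ is a finite map of degree $d\delta^{m(k-1)}=d^{m+1}$.

Put $\lambda=|x'|^{1/\delta^m}$, and assume that $x'/|x'|$ tends to a vector $w$. The maps
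\[\Theta_\lambda(\zeta)=\left(\lambda^{-d}P_1(\lambda\zeta),\ |x'|^{-1}\pi(F^{-m}(\lambda\zeta))\right)\]
converge locally uniformly to $\Theta_0$. On $\Delta$, we have $g^+\leq M(t)\ell+o(\ell)$, and so $g^-=\ell+O(1)$. By~\eqref{eqMax}, the points of $F^m(\Delta)$ tend to $I^+$ and have norm comparable to $\lambda$. Thus the bounded connected sets $\lambda^{-1}F^m(\Delta)$ accumulate only on the finite set $\Theta_0^{-1}(0,w)$. After extraction, they converge to one point $\zeta_0\neq0$.

The roots of $P_{m+1}$ in $\Delta$ give solutions of $\Theta_\lambda=(0,x'/|x'|)$ near $\zeta_0$, with the same multiplicities. So their number is at most the local degree of $\Theta_0$ at $\zeta_0$. Multiplying $\zeta_0$ by the $\delta^m$-th roots of unity gives $\delta^m$ points of the same fibre of $\Theta_0$, with the same local degree. Hence $d^{m+1}M'(t)\leq d^{m+1}/\delta^m$. For small $\eps$, this contradicts~\eqref{eqLower}.
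\end{proof}

\section{The remainder at infinity}\label{secRemainder}

We keep the notations of Section~\ref{secPoly} and prove the key estimate on $E=\phi-\psi$. For $k=2$, the flow of $\xi_G$ shows that its exponent is sharp.

\begin{prop}\label{propRemainder}
We have $E(x)=O(|\phi(x)|^{1-k})$ as $\phi(x)\to I^-$.
\end{prop}

\begin{proof}
Let $W\subset\C^k\setminus\{0\}$ be a small closed ball whose projection to $H_\infty$ is close to $I^-$ but does not contain it. For large $R$, put $T=\log R$, so that $g_G^\pm=T+O(1)$ on $RW$. Fix $0<\eps<1/(2\deg\phi)$, where $\deg\phi$ is the degree of the covering. We first show that
\begin{equation}\label{eqMost}
|E|\leq CR^{1-k+2\eps}\ \text{ on }\phi^{-1}(y),\quad\text{for all }y\in RW\text{ outside a set of volume }O(R^{2k-\eps}).
\end{equation}

\emph{Step 1: a bound for $\phi_n$ near $K^+$.} Put $A=3+1/\mu$ and fix $n$ with $(6+2A)\delta^{-n}\leq\eps$. Consider a point $x=(s_0,x')$ with $\phi_n(x)\in RW$. Then $cd^ng^+(x)=T+O(1)$ and $u(x)=\delta^nT+O(1)$. By~\eqref{eqNormal}, \eqref{eqLine} and Proposition~\ref{propProper},
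\begin{equation}\label{eqEll}
4\delta^nT-O(1)\leq\ell\leq\delta^nT/\mu+O(1).
\end{equation}
Fix $m$ so large that $2k\delta^{n-m}/\mu\leq\eps$, and that $a=\Lambda^{-m}$ satisfies $a\ell\leq g^+(x)/2$ for all such $x$ when $R$ is large. In the vertical line of $x$, let $r_0$ be the distance from $s_0$ to $\{g^+\leq a\ell\}$, and let $D_i$ be the discs of level $a$.

By Harnack's inequality, $g^+\leq3g^+(x)$ on $D(s_0,r_0/2)$. So $|\phi_n|\leq CR^A$ on this disc, by~\eqref{eqPhij} and~\eqref{eqEll}. By Schwarz's lemma, $|\phi_n|\leq CR$ on $D_0=D(s_0,\frac12r_0R^{-A})$. Hence $u+2g^+\leq(\delta^n+6)T+O(1)$ on $D_0$. Proposition~\ref{propMax} and~\eqref{eqPhij} now give
\begin{equation}\label{eqHoles}
|\phi_n(s)|\leq CR^{1+\eps}\max\left(1,\frac{|s-s_0|}{r_0}\right),\qquad s\in\textstyle\bigcup\partial D_i.
\end{equation}

\emph{Step 2: most points are far from the discs.} Let $\rho(x')^2$ be the area of $\{g^+\leq a\ell+C_a\}$ in the vertical line. The discs $D_i$ have radius at most $\rho$. Call $x$ \emph{good} if $r_0\geq R^{k-\eps}\rho$. In that case, the $D_i$ are at distance at least $r_0/2$ from $s_0$. As $E_n$ vanishes at infinity on the line, Cauchy's formula and~\eqref{eqHoles} give
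\[|E_n(x)|=\left|\sum_i\frac{1}{2\pi}\int_{\partial D_i}\frac{\phi_n(s)\,ds}{s-s_0}\right|\leq CR^{1+\eps}\frac{\rho}{r_0}\leq CR^{1-k+2\eps}.\]

In each line, the points which are not good lie in at most $C_a$ discs of radius $2R^{k-\eps}\rho$. By Fubini's theorem, their total volume is at most $CR^{2k-2\eps}$ times the volume of
\[Z=\{g^+\leq a\ell+C_a,\ \ \ell\leq\delta^nT/\mu+C\}.\]
On $Z$, formulas~\eqref{eqMax} and~\eqref{eqLine} give
\[\log^+|F^m|=\max(d^mg^+,\delta^{-m}g^-)+O(1)\leq\delta^{-m}\ell+O(1)\leq\frac{\eps T}{2k}+O(1).\]
Since $F^m$ has constant Jacobian, $Z$ has volume $O(R^\eps)$. Since $\phi_n$ has constant Jacobian too, the image of the points which are not good has volume $O(R^{2k-\eps})$. This proves~\eqref{eqMost}.

\emph{Step 3: conclusion.} For $1\leq j\leq\deg\phi$, let $e_j(y)$ be the $j$-th elementary symmetric function of the values of one coordinate of $E$ on $\phi^{-1}(y)$. It is holomorphic on $\Omega_G^+$, and it has polynomial growth near $I^-$ by Proposition~\ref{propProper}. If $e_j\not\equiv0$, we can thus write
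\[e_j(y)=y_1^\nu f(1/y_1,y'/y_1),\]
where $\nu\in\Z$, the function $f$ is holomorphic on a fixed polydisc, and $f(0,\cdot)\not\equiv0$. Then $|e_j|\geq R^\nu/C$ on a fixed proportion of $RW$. By~\eqref{eqMost}, $\nu\leq j(1-k)+2j\eps$, and so $\nu\leq j(1-k)$. Hence $e_j=O(|y|^{j(1-k)})$ near $I^-$ for every $j$, which gives the result.
\end{proof}

We now feed this estimate into the functional equation. For an integer $m\geq k-1$, put
\[m^*=m+(d-1)(m-k+1)+(k-2).\]
Thus $m^*\geq m$, with equality only for $k=2$ and $m=1$.

\begin{lem}\label{lemPerturb}
Let $m\geq k-1$. If $y\to I^-$ and $w=O(|G(y)|^{-m})$, then
\[G^{-1}(G(y)+w)=y+O(|y|^{-m^*}).\]
\end{lem}

\begin{proof}
Since $G$ contracts $H_\infty$ to $I^-$, its last $k-1$ coordinates have degree at most $d-1$. By Cramer's rule, the entries of $(DG)^{-1}$ have degree at most $N=(d-1)+(k-2)(d-2)$. The path $y(t)=G^{-1}(G(y)+tw)$, $t\in[0,1]$, satisfies
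\begin{equation}\label{eqPath}
\dot y(t)=DG(y(t))^{-1}w.
\end{equation}
We have $|G(y)|\asymp|y|^d$ and $dm-N=m^*$. So $\dot y(t)=O(|y|^{-m^*})$ as long as $|y(t)|\leq2|y|$, and therefore for all $t\in[0,1]$.
\end{proof}

\begin{prop}\label{propTangent}
Let $\alpha\colon\Omega_G^+\to\Omega_G^+$ be a holomorphic map which commutes with $G$, and suppose that $\alpha(y)=y+O(|y|^{1-k})$ near $I^-$. If $k=2$ and $\Jac G=d$, then $\xi_G$ is complete and $\alpha=\exp(\tau\xi_G)$ for some $\tau\in\C$. In all other cases, $\alpha$ is the identity.
\end{prop}

\begin{proof}
Put $w(y)=\alpha(y)-y$, so that $\alpha(y)=G^{-1}(G(y)+w(G(y)))$. By Lemma~\ref{lemPerturb}, $w=O(|y|^{-m})$ implies $w=O(|y|^{-m^*})$. So if $k\geq3$, or if $k=2$ and $w=O(|y|^{-2})$, the map $w$ vanishes to infinite order along $H_\infty$ at $I^-$. It is then zero.

Suppose that $k=2$. Choose the coordinates so that $I_G^+$ is the point at infinity of the second axis. The leading part of the first coordinate of $G$ is then $by_1^d$, with $b\neq0$. The map $y_1w(y)$ extends holomorphically at $I^-$. Denote its value there by $(\tau',\tau)$. We have
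\[w(G(y))=\frac{(\tau',\tau)}{by_1^d}+O(|y|^{-d-1}),\qquad DG(y)^{-1}=\frac{bdy_1^{d-1}}{\Jac G}\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(|y|^{d-2}).\]
Integrating~\eqref{eqPath}, we find
\[w(y)=\frac{d}{\Jac G}\left(0,\frac{\tau}{y_1}\right)+O(|y|^{-2}).\]
In particular, $\tau=d\tau/\Jac G$. If $\Jac G\neq d$, then $\tau=0$ and $\alpha$ is the identity.

Suppose that $\Jac G=d$. The contraction of $dy_1\wedge dy_2$ with $\xi_G$ is $-2\partial g_G^+$, and $G^*$ multiplies both forms by $d$. So $\xi_G$ is $G$-invariant. Near $I^-$, we have $g_G^+=\log|y_1|+h(1/y_1,y_2/y_1)$ with $h$ pluriharmonic, and the relation $g_G^+\circ G=dg_G^+$ shows that $h(0,\cdot)$ is constant. Hence $\xi_G=(0,1/y_1)+O(|y|^{-2})$. For $\tau$ in a bounded set, the flow is therefore defined near $I^-$, and
\begin{equation}\label{eqFlow}
\exp(\tau\xi_G)(y)=y+(0,\tau/y_1)+O(|y|^{-2}).
\end{equation}
By invariance, the flow is defined on all of $\Omega_G^+$. The first paragraph applies to $\exp(-\tau\xi_G)\circ\alpha$, which is thus the identity.
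\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thmMaps}]
By Lemma~\ref{lemLift} and Proposition~\ref{propPositive}, we may assume that we are in the setting of Section~\ref{secPoly}, where $G$ has been replaced by $G^n$. Let $x\to I^-$, so that $y=\phi(x)\to I^-$. By Proposition~\ref{propRemainder},
\[\psi(F(x))=G(y)+O(|G(y)|^{1-k}).\]
By Lemma~\ref{lemPerturb}, $G^{-1}(\psi(F(x)))=\phi(x)+o(1)=\psi(x)+o(1)$. A polynomial which tends to $0$ at infinity in an open cone is zero. Hence $\psi\circ F=G\circ\psi$.

On a large ball $RW$, the composition of $\psi$ with a branch of $\phi^{-1}$ is uniformly close to the identity. By Cauchy's estimates, $\psi$ is dominant. By Lemma~\ref{lemAlg}, it is an automorphism. In particular, $\Jac F=\Jac G$.

The map $\alpha=\phi\circ\psi^{-1}\colon\Omega_G^+\to\Omega_G^+$ commutes with $G$, and $\alpha(y)-y=O(|\alpha(y)|^{1-k})$ as $\alpha(y)\to I^-$. By Lemma~\ref{lemGreen} for $\alpha$ and by~\eqref{eqMax}, there is $j\geq0$ such that $\alpha(G^j(y))\to I^-$ as $y\to I^-$. Thus
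\[G^j(\alpha(y))=G^j(y)+O(|G^j(y)|^{1-k}).\]
Applying Lemma~\ref{lemPerturb} $j$ times, we get $\alpha(y)=y+O(|y|^{1-k})$. Proposition~\ref{propTangent} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTorelli}]
Lemma~\ref{lemConj} shows that (1) implies (2). Proposition~\ref{propMero}, applied to a bimeromorphic map and to its inverse, shows that (2) implies (3). Assume (3). Up to exchanging $F$ and $G$, we have $\dim I_G^-\leq\dim I_F^-$. Theorem~\ref{thmMaps} then applies, and $n=1$ because the map is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGerm}]
A conjugacy near infinity $\phi$ preserves $H_\infty$, which is the critical set of both germs. So $|\phi(x)|\asymp|x|$ near $I_F^-$, and the formula $\phi=G^{-j}\circ\phi\circ F^j$ extends $\phi$ to a conjugacy $\Omega_F^+\to\Omega_G^+$. By Theorem~\ref{thmMaps}, $\phi$ equals $\psi$ or $\exp(\tau\xi_G)\circ\psi$, for a polynomial conjugacy $\psi$ between $F$ and $G$. The second case occurs only for $k=2$. In both cases, by~\eqref{eqFlow}, $\psi$ has linear growth in an open cone. It is therefore affine.
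\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac}
F.~Bacher.
\newblock H\'enon maps with biholomorphic Kato surfaces.
\newblock arXiv:2410.19547.

\bibitem{Bar}
W.~Barth.
\newblock Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen.
\newblock {\em Invent. Math.}, 5:42--62, 1968.

\bibitem{BP}
E.~Bedford and V.~Pambuccian.
\newblock Dynamics of shift-like polynomial diffeomorphisms of $\C^N$.
\newblock {\em Conform. Geom. Dyn.}, 2:45--55, 1998.

\bibitem{BV}
S.~Bera and K.~Verma.
\newblock Rigidity of the escaping set of polynomial automorphisms of $\C^2$.
\newblock arXiv:2601.07681.

\bibitem{BRT}
S.~Bonnot, R.~Radu, and R.~Tanase.
\newblock H\'enon mappings with biholomorphic escaping sets.
\newblock {\em Complex Anal. Synerg.}, 3(1):Paper No.~3, 2017.

\bibitem{CD}
S.~Cantat and R.~Dujardin.
\newblock Holomorphically conjugate polynomial automorphisms of $\C^2$ are polynomially conjugate.
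\newblock arXiv:2403.19621.

\bibitem{Xen}
J.~X\'enelkis de~H\'enon.
\newblock H\'enon maps: a list of open problems.
\newblock {\em Arnold Math. J.}, 2024.

\bibitem{DS}
T.-C. Dinh and N.~Sibony.
\newblock Rigidity of Julia sets for H\'enon type maps.
\newblock {\em J. Mod. Dyn.}, 8:499--548, 2014. arXiv:1301.3917.

\bibitem{DO}
G.~Dloussky and K.~Oeljeklaus.
\newblock Surfaces de la classe VII$_0$ et automorphismes de H\'enon.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 328(7):609--612, 1999.

\bibitem{Fav}
C.~Favre.
\newblock Classification of 2-dimensional contracting rigid germs and Kato surfaces.~I.
\newblock {\em J. Math. Pures Appl. (9)}, 79(5):475--514, 2000.

\bibitem{FM}
S.~Friedland and J.~Milnor.
\newblock Dynamical properties of plane polynomial automorphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 9(1):67--99, 1989.

\bibitem{HOV}
J.~H. Hubbard and R.~W. Oberste-Vorth.
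\newblock H\'enon mappings in the complex domain.~I. The global topology of dynamical space.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 79:5--46, 1994.

\bibitem{IOP}
N.~Istrati, A.~Otiman, and M.~Pontecorvo.
\newblock On a class of Kato manifolds.
\newblock arXiv:1905.03224.

\bibitem{Kato}
M.~Kato.
\newblock Compact complex manifolds containing ``global'' spherical shells.~I.
\newblock In {\em Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977)}, pages 45--84. Kinokuniya, Tokyo, 1978.

\bibitem{MP}
Mahima and R.~Pal.
\newblock On the group of automorphisms of the escaping sets of H\'enon maps.
\newblock arXiv:2610.25891.

\bibitem{Pal}
R.~Pal.
\newblock Relation between H\'enon maps with biholomorphic escaping sets.
\newblock {\em Math. Ann.}, 388(4):4355--4382, 2024.

\bibitem{Ren}
J.~Renaud.
\newblock Automorphisms of $\C^k$ and associated compact complex manifolds.
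\newblock arXiv:math/0507265.

\bibitem{Sib}
N.~Sibony.
\newblock Dynamique des applications rationnelles de $\proj{k}$.
\newblock In {\em Dynamique et g\'eom\'etrie complexes (Lyon, 1997)}, volume~8 of {\em Panor. Synth\`eses}, pages 97--185. Soc. Math. France, Paris, 1999.

\bibitem{Vig}
G.~Vigny.
\newblock Rigidity of the Julia set for H\'enon--Sibony maps.
\newblock arXiv:2605.20935.

\end{thebibliography}

\end{document}
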